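\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{Critical attraction for systems of $\alpha$-stable particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the critical strength of attraction for $N$ isotropic $\alpha$-stable particles, $1<\alpha<2$, interacting through the kernel $\frac{\nu}{N}\frac{x}{|x|^\alpha}$. For Brownian particles the critical $\nu$ is bounded. Here it is $\lambda_cN$ to leading order, with explicit $\lambda_c$. If $\nu/N$ is fixed below $\lambda_c$, the number of particles in a collision is bounded independently of $N$. If it is fixed above $\lambda_c$ and $N$ is large, all particles collapse to one point. In the plane $\lambda_c$ is the critical constant of the two-particle Hardy inequality, and for $\alpha\le 1.386$ it is the exact collision threshold for every $N$.
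\end{abstract}

\maketitle

\section{Introduction}

This paper determines when the following system of $N\ge2$ particles in $\R^d$, $d\ge2$, collapses:
\begin{equation}\label{sde}\tag{$\star$}
X^i_t=x_i-\lambda\sum_{j\ne i}\int_0^tK(X^i_r-X^j_r)\,dr+Z^i_t,\qquad \lambda=\frac{\nu}{N}>0.
\end{equation}
The $Z^i$ are independent isotropic stable processes with generator $-(-\Delta)^{\frac\alpha2}$, $1<\alpha<2$, and
\begin{equation}\tag{$\star\star$}
K(x)=\frac{x}{|x|^\alpha},\qquad K(0)=0.
\end{equation}
The drift and the noise scale in the same way, so the outcome is decided by the coupling constant. We show that the critical value of $\lambda$, the attraction \emph{per pair}, is
\begin{equation}\tag{$\star\star\star$}
\lambda_c:=\frac{2^\alpha\,\Gamma(\frac{d+\alpha}{2})}{\alpha\,\Gamma(1-\frac\alpha2)\,\Gamma(\frac d2)}.
\end{equation}

We first recall what was known.

\begin{enumerate}
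\item[(a)] For $\alpha=2$, $d=2$, \eqref{sde} is the Keller--Segel particle system. Its collisions are understood in detail \cite{FJ,CP,FT,T}. The key fact, valid for $\alpha=2$ in any dimension, is that the variance of the configuration is, up to a constant factor, a squared Bessel process of dimension $(N-1)(d-\frac\nu2)$. Total collapse therefore starts at a bounded value of $\nu$. Hardy inequalities give solvability for general kernels in the same range of parameters \cite{K2}.

\item[(b)] For $\alpha<2$ and $N=2$, the problem reduces to the operator $(-\Delta)^{\frac\alpha2}+\lambda K\cdot\nabla$. It was studied in \cite{KSS} for $\lambda<\nu_\star$, where
\[
\nu_\star:=2^{\alpha-1}\frac{\Gamma(\frac\alpha2)\Gamma(\frac d2)}{\Gamma(\frac{d-\alpha}2)}.
\]
Kinzebulatov \cite{K1} reached $\lambda=\nu_\star$ by an exponential Hardy inequality, building on \cite{BJLP}. He proposed this operator as a model for the critical behaviour of \eqref{sde}.

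\item[(c)] For $\alpha<2$ and general $N$, the results we know of require small $\nu$. Salem \cite{Sa} proved convergence of subsequences to the fractional Keller--Segel equation, whose small-mass theory is in \cite{LS}. Kinzebulatov and Yue \cite{KY} treat small critical drifts, and show that the two-particle equation has no weak solution started from a collision when the coupling is large.
\end{enumerate}

To speak of large collisions we must continue the process past small ones. We use the classical symmetrization of the drift, as in \cite{FJ,LS}. Let $\Pi$ be the L\'evy measure of $Z^i$, and let $z^{(j)}\in\R^{dN}$ have $z\in\R^d$ in the $j$-th block and zeros elsewhere. The generator is $L=J-\lambda B$, where $J=\sum_jJ_j$ and
\[
J_jf(x)=\int\big(f(x+z^{(j)})-f(x)\big)\Pi(dz),\qquad Bf=\sum_{i<j}(\nabla_if-\nabla_jf)\cdot K(x_i-x_j).
\]
Integrands against $\Pi$ are always symmetrized under $z\mapsto-z$. We call $f\in C^2(O)$ \emph{admissible} in an open set $O$ if $\nabla_if=\nabla_jf$ on $O\cap\{x_i=x_j\}$ for all $i,j$. Then $Bf$ is continuous in $O$, because $\alpha<2$. Symmetric $C^2$ functions are admissible. Let $\mathcal D$ be the set of compactly supported functions admissible in $\R^{dN}$.

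\begin{definition}
A \emph{solution} is a c\`adl\`ag adapted process $X$ in $\R^{dN}$ such that $f(X_t)-\int_0^tLf(X_r)dr$ is a martingale for every $f\in\mathcal D$. A \emph{weak solution} is a pair $(X,Z)$ satisfying \eqref{sde} for all $t\ge0$ with absolutely convergent integrals.
\end{definition}

Solutions exist for all $\lambda$, $N$ and $x$ (Lemma \ref{exist}). By It\^o's formula, weak solutions are solutions. The drift is locally Lipschitz away from collisions, so until the first collision every solution has the law of the unique strong solution of \eqref{sde}.

\subsection{Main results}

Let $\CC_k$ be the set of configurations in which some $k$ coordinates coincide, and put
\[
\tau_k:=\inf\{t\ge0\mid X_t\in\CC_k\},\qquad \bar x:=\frac1N\sum_ix_i,\qquad\rho(x):=\max_i|x_i-\bar x|.
\]
All statements below hold for every solution with $X_0=x$.

\begin{theorem}[The critical attraction]\label{thm1}
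Let $d\ge2$, $1<\alpha<2$.
\begin{enumerate}
\item[(i)] If $\lambda<\lambda_c$, there is $k_0=k_0(d,\alpha,\lambda)$ such that $\tau_{k_0}=\infty$ a.s., for every $N$ and every $x\notin\CC_{k_0}$.
\item[(ii)] If $\lambda>\lambda_c$ and $0<p<1-\lambda_c/\lambda$, there are $N_0$ and $C$, depending on $d,\alpha,\lambda,p$, such that for all $N\ge N_0$, all $x$ and all $t>0$,
\[
\PP(\tau_N>t)\le C\Big(\frac{\rho(x)^\alpha}{Nt}\Big)^p.
\]
In particular, all $N$ particles meet at one point in finite time a.s.
\end{enumerate}
\end{theorem}

The next theorem measures the severity of the collapse. We put $0^{-\beta}=\infty$.

\begin{theorem}[The collapse exponent]\label{thm2}
Let $0<\beta<\alpha$, $\beta\ne\alpha\lambda_c/\lambda$. There is $N_0=N_0(d,\alpha,\lambda,\beta)$ such that, for $N\ge N_0$, all $x$ and all $t>0$:
\begin{enumerate}
\item[(i)] if $\beta<\alpha\lambda_c/\lambda$, then $\E\int_0^t\rho(X_r)^{-\beta}dr<\infty$;
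\item[(ii)] if $\beta>\alpha\lambda_c/\lambda$, then $\tau_N<\infty$ and $\int_{\tau_N}^{\tau_N+t}\rho(X_r)^{-\beta}dr=\infty$ a.s.
\end{enumerate}
\end{theorem}

\begin{corollary}[Blow-up]\label{cor1}
If $\lambda>\frac{\alpha}{\alpha-1}\lambda_c$ and $N$ is large enough, then \eqref{sde} has no weak solution, whatever the initial configuration.
\end{corollary}

We now turn to collisions of any size. Let $\nu_2$ be the value of $\nu_\star$ for $d=2$. Comparing the formulas gives
\[
\lambda_c=\nu_\star=\nu_2\quad\text{ if }d=2.
\]
Put
\[
\gamma:=\frac{2(\alpha-1)(\alpha+4)}{3\alpha}\in(0,2).
\]

\begin{theorem}[Absence of collisions]\label{thm3}
Let $N\ge2$ be arbitrary and $x\notin\CC_2$.
\begin{enumerate}
\item[(i)] If $\lambda\le\nu_2/\max(1,\gamma)$, in particular if $\lambda\le\nu_2/2$, then $\tau_2=\infty$ a.s.
\item[(ii)] There is $\alpha_d>1$, depending only on $d$, such that $\tau_2=\infty$ a.s.\ whenever $\alpha\le\alpha_d$ and $\lambda\le\lambda_c$. One can take $\alpha_2=\frac{\sqrt{73}-3}{4}=1.386\ldots$
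\item[(iii)] If $\lambda>\nu_\star$, then $\tau_2<\infty$ a.s.
\end{enumerate}
\end{theorem}

\begin{corollary}[Exact thresholds]\label{cor2}
Let $1<\alpha\le\alpha_d$, and start from distinct positions. System \eqref{sde} has a global collision-free strong solution for every $N$ if and only if $\lambda\le\lambda_c$, and this solution is pathwise unique. If $d=2$, then for each $N\ge2$ separately, the particles never collide when $\nu\le N\nu_\star$ and collide a.s.\ when $\nu>N\nu_\star$.
\end{corollary}

\subsection{Remarks}
1.~The value of $\lambda_c$ has a simple heuristic explanation, which is not used in the proofs. We have
\begin{equation}\label{tail}
\Pi(|z|>r)=ar^{-\alpha},\qquad a:=\alpha\lambda_c.
\end{equation}
Suppose that almost all particles form a tight core. A particle that jumps to distance $r$ needs time $r^\alpha/(\alpha\lambda N)$ to fall back. So absences longer than $\ell$ begin at rate $\lambda_c/(\lambda\ell)$, in which $N$ has cancelled. Total collapse requires an instant not covered by any absence. This is Mandelbrot's random covering problem \cite{M}, and by Shepp's criterion \cite{Sh} such instants exist exactly when $\lambda>\lambda_c$. The corresponding limit of $\rho^\alpha$ is an extremal shot noise process in the sense of \cite{FY}.

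2.~The many-particle form of the Hardy inequality of \cite{K1} cannot reach this range. It reads
\[
\lambda(d-\alpha)\sum_{i\ne j}\int\frac{e^u}{|x_i-x_j|^\alpha}\,dx\le\int(-Ju)e^u\,dx.
\]
If $e^u$ is a product of $N$ copies of a fixed density, the left side is of order $\lambda N^2$ and the right side is of order $N$. This forces $\nu=O(1)$.

3.~No Bessel structure is available for $\alpha<2$. Remark 1 suggests replacing the variance by $\rho$, but both $J\rho$ and $B\rho$ are singular when many particles are nearly extreme. We use instead an Orlicz norm of the configuration whose Young function blows up at $1$. Orlicz norms also appear in \cite{K1}, there as norms of functions on the state space. The reduction from partial collisions to isolated clusters follows the Brownian papers \cite{FJ,CP,FT}. The proof of Theorem \ref{thm2}(ii) is a many-particle form of the moment argument of \cite{KY}.

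4.~Some questions remain open. For $\alpha>\alpha_d$ we do not prove that $k_0=2$ in Theorem \ref{thm1}(i), and we do not settle the case $\lambda=\lambda_c$. In the plane, the threshold for the first collision is then located only between $\nu_\star/\gamma$ and $\nu_\star$. We claim neither uniqueness after the first collision nor existence of weak solutions beyond it.

\subsection{Further discussion}
(\textit{i}) As $\alpha\uparrow2$, we have $\lambda_c\to0$. This agrees with the Brownian threshold, which is of order $1/N$ in terms of $\lambda$.

(\textit{ii}) For $d\ge3$ we have $\lambda_c<\nu_\star$, see \eqref{logid}. So large clusters collapse at couplings for which an isolated pair never collides. The two-particle constant of \cite{K1} is the many-particle constant only in the plane.

(\textit{iii}) Jumps are known to prevent collapse in a related mean-field problem. The critical fractional Keller--Segel equation on the circle has smooth solutions for every mass \cite{BG}.

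\section{Notations and auxiliary results used in the proofs}

1.~Filtrations satisfy the usual conditions. A solution restarted at a finite stopping time, and conditioned on an event observed by that time, is again a solution. The operator $L$ is homogeneous of degree $-\alpha$. We write $y_i:=x_i-\bar x$.

\medskip

2.~Let $|e|=1$. We use the classical identity (see e.g.\ \cite{KY})
\begin{equation}\label{power}
c_\theta:=\int(|e+z|^\theta-1)\Pi(dz)=-\frac{2^\alpha\Gamma(\frac{\alpha-\theta}2)\Gamma(\frac{d+\theta}2)}{\Gamma(-\frac\theta2)\Gamma(\frac{d+\theta-\alpha}2)},\qquad0<\theta<\alpha.
\end{equation}
Thus $c_\theta/\theta\to\nu_\star$ as $\theta\downarrow0$. Since $\log|\cdot|$ is subharmonic,
\begin{equation}\label{subh}
\avg_{|z|=r}\log|v+z|\ge\log\max(|v|,r).
\end{equation}
For $v\ne0$, equality holds if $d=2$ and fails if $d\ge3$. Hence
\begin{equation}\label{logid}
\nu_\star=\int\log|e+z|\,\Pi(dz)\ge\int\log^+|z|\,\Pi(dz)=\lambda_c.
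\end{equation}

3.~The set $\mathcal D$ is an algebra, closed under composition with smooth functions that vanish at $0$. It contains bumps of arbitrarily small support around any $x$. Indeed, take $\prod_i\varphi(x_i'-x_i)$, as a function of $x'$, where $\varphi$ is a bump so narrow that distinct $x_i$ give disjoint supports. By the Stone--Weierstrass theorem, the functions in $\mathcal D$ supported in an open set $O$ are dense in $C_\infty(O)$. Also, for every compact subset of $O$, one of them equals $1$ near that subset.

\begin{lemma}\label{exist}
For every $x$ there is a solution with $X_0=x$. Every solution is quasi-left-continuous: if stopping times $T_n$ increase to $T$, then $X_{T_n}\to X_T$ a.s.\ on $\{T<\infty\}$.
\end{lemma}

\begin{proof}
The operator $L:\mathcal D\to C_\infty$ is densely defined and satisfies the positive maximum principle. The martingale problem for such an operator has a c\`adl\`ag solution in the one-point compactification \cite[Ch.\,4, Theorem 5.4]{EK}. This solution stays in $\R^{dN}$ if some $f_n\in\mathcal D$ satisfy $f_n\to1$, $Lf_n\to0$ boundedly and pointwise \cite[Ch.\,4, Theorem 3.8]{EK}. Take $f_n=\chi(|x|^2/n^2)$ with a cutoff $\chi$, so that $\|Lf_n\|_\infty=Cn^{-\alpha}$. Quasi-left-continuity holds for c\`adl\`ag solutions of martingale problems with a separating domain and bounded $Lf$ \cite[Ch.\,4, Theorem 3.12]{EK}.
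\end{proof}

In particular, if bounded open sets $G_n$, with $\overline G_n\subset G_{n+1}$, exhaust the complement of $\CC_k$, then the exit times from $G_n$ increase to $\tau_k$.

\begin{lemma}[Dynkin's formula]\label{dynkin}
Let $G\Subset O$ be open. Let $f$ be Borel on $\R^{dN}$ and admissible in $O$, and suppose that $\sum_j\int_{|z|>\varepsilon}|f(x+z^{(j)})|\Pi(dz)$ is bounded on $G$ for each $\varepsilon>0$. If $X_0\in G$, and $T$ is a bounded stopping time not exceeding the exit time from $G$, then
\[
\E f(X_T)=\E f(X_0)+\E\int_0^TLf(X_r)\,dr.
\]
\end{lemma}

\begin{proof}
Take $\chi\in\mathcal D$ supported in $O$ and equal to $1$ on $\overline{G'}$, where $G\Subset G'$. The formula holds for $\chi f\in\mathcal D$. For a function $h$ vanishing on $\overline{G'}$, it reads
\[
\E h(X_T)=\E\int_0^T\sum_j\int h(X_r+z^{(j)})\Pi(dz)\,dr.
\]
The two sides define finite measures on the complement of $\overline{G'}$. They agree on the functions of $\mathcal D$ supported there, so they coincide. Take $h=(1-\chi)f$.
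\end{proof}

For $0<\theta<\alpha$, the function $(1+|x|^2)^{\theta/2}$ is symmetric and its image under $L$ is bounded. So Lemma \ref{dynkin} and Fatou's lemma give, for bounded $X_0$,
\begin{equation}\label{mom}
\sup\{\E|X_T|^\theta\mid T\le t\text{ a stopping time}\}<\infty.
\end{equation}

4.~The next lemma reduces partial collisions to total ones. In its hypothesis, $L$, $\rho$ and $\CC_m$ refer to the system of $m$ particles with the same $\lambda$.

\begin{lemma}\label{cluster}
Let $k\ge2$. Suppose that for each $m$ with $k\le m\le N$ there is a function $W_m$ on $\R^{dm}$ of one of the following kinds.
\begin{enumerate}
\item[(a)] $W_m$ is symmetric, translation invariant and smooth off $\CC_m$. It satisfies $W_m(rx)=W_m(x)+\log r$, and $LW_m\ge0$ off $\CC_m$.
\item[(b)] $k=2$, $W_m=\log\rho$, and $LW_m\ge0$ almost everywhere.
\end{enumerate}
Then $\tau_k=\infty$ a.s.\ for every $x\notin\CC_k$.
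\end{lemma}

\begin{proof}
In both cases $W_m-\log\rho$ is bounded and $|\nabla W_m|\le C/\rho$. Let $T_n\uparrow\tau_k$ be the exit times from the sets $G_n$ above. Lemma \ref{dynkin} with $f=\mathbf 1_{\CC_k}$ shows that $X$ does not jump into $\CC_k$ at time $T_n$. So, on $\{\tau_k<\infty\}$, we have $T_n<\tau_k$ and $X_{\tau_k-}=X_{\tau_k}\in\CC_k$.

Suppose that this event has positive probability. Let $S$, $|S|\ge k$, be a maximal set of coinciding coordinates of $X_{\tau_k}$. For some integer $l\ge\tau_k$, from some rational time before $\tau_k$ until $\tau_k$, the path stays in
\[
G:=\{|x|<l,\ |x_i-x_j|>1/l\text{ for }i\in S,\ j\notin S\}.
\]
There are countably many choices of $S$, $l$ and the rational time. We fix one that has positive probability and restart at that time. We may thus assume that $X_0$ lies in a compact subset of $G\setminus\CC_k$ and that
\[
\Omega_0:=\{\tau_k\le l,\ X_t\in G\text{ for }t<\tau_k,\ \rho(X^S_{\tau_k})=0\}
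\]
has positive probability, where $X^S=(X^i)_{i\in S}$.

Put $W(x)=W_{|S|}(x_S)$. The particles outside $S$ contribute to $BW$ the term $\sum_{i\in S}\sum_{j\notin S}\nabla_iW\cdot K(x_i-x_j)$. Since $\sum_{i\in S}\nabla_iW=0$, we may subtract $K(x_{i_0}-x_j)$ from $K(x_i-x_j)$, for a fixed $i_0\in S$. The differences are $O(\rho(x_S))$ in $G$, so this term is bounded. Thus $LW\ge-C$ in $G\setminus\CC_k$.

Let $T_n'$ be the minimum of $l$, $T_n$ and the exit time from $G$. We claim that
\begin{equation}\label{submart}
\E W(X_{T_n'})\ge\E W(X_0)-Cl.
\end{equation}
In case (a), $W$ is admissible in $G\setminus\CC_k$. The integrability condition of Lemma \ref{dynkin} holds because, for $j\in S$, the radius of $x_S$ after a jump $z$ of $x_j$ is at least $|x_j-\bar x_S+(1-|S|^{-1})z|$. This gives \eqref{submart}.

In case (b), apply Lemma \ref{dynkin} to a mollification $W*\varphi_\varepsilon$. Off $\CC_2$, $W$ is locally a maximum of finitely many smooth functions, so its second differences are locally bounded below by $-C|z|^2$. By Tonelli's theorem, $J(W*\varphi_\varepsilon)=(JW)*\varphi_\varepsilon$. The drift is locally Lipschitz there, so $B(W*\varphi_\varepsilon)=(BW)*\varphi_\varepsilon+O(\varepsilon)$ on $G_n$. Letting $\varepsilon\downarrow0$, by \eqref{mom} and Fatou's lemma we again get \eqref{submart}.

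By \eqref{mom}, $\E W^+(X_{T_n'})$ is bounded in $n$. By \eqref{submart}, so is $\E W^-(X_{T_n'})$. But $W(X_{T_n'})\to-\infty$ on $\Omega_0$. This contradicts Fatou's lemma.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

In this section the constants depend on $d,\alpha,\lambda,\theta$, but \emph{not on $N$}.

Let $\Phi(y)=\frac{|y|^2}{1-|y|^2}$ for $|y|<1$, and $\Phi=\infty$ otherwise. Define
\[
R(x):=\inf\Big\{r>0\ \Big|\ \frac1N\sum_i\Phi\Big(\frac{y_i}r\Big)\le1\Big\},\qquad\sigma^2:=\frac1N\sum_i|y_i|^2,\qquad s:=\frac\sigma R.
\]
Since $\Phi$ is convex, $R$ is a symmetric seminorm that vanishes exactly on $\CC_N$. Off $\CC_N$ it solves
\begin{equation}\label{implicit}
\sum_i\Phi(y_i/R)=N,
\end{equation}
and it is smooth there by the implicit function theorem. From \eqref{implicit}, Jensen's inequality and $\rho^2\le N\sigma^2$ we get
\begin{equation}\label{compare}
\rho^2\le R^2\le\rho^2+\sigma^2,\qquad\frac1{2N}\le s^2\le\frac12,\qquad|R(x+z^{(j)})-R(x)|\le2|z|.
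\end{equation}
Small $s$ means that most particles form a core much smaller than $R$.

Put $F_\theta(r)=r^\theta/\theta$ for $0<\theta<\alpha$, $F_0(r)=\log r$, and $\epsilon:=\frac{2-\alpha}4$.

\begin{proposition}\label{main}
For $0\le\theta<\alpha$ we have, off $\CC_N$,
\[
\Big|JF_\theta(R)-\frac{aN}{\alpha-\theta}R^{\theta-\alpha}\Big|+\big|BF_\theta(R)-NR^{\theta-\alpha}\big|\le CNs^\epsilon R^{\theta-\alpha}.
\]
\end{proposition}

\begin{proof}
By homogeneity we assume $R(x)=1$. We write $F=F_\theta$ and $R_j(z)=R(x+z^{(j)})$.

\textit{Step 1.~Derivatives of $R$.} Put
\[
\delta_i:=1-|y_i|^2,\qquad\Sigma:=\sum_i|y_i|^2\delta_i^{-2},\qquad w_i:=\delta_i^{-2}/\Sigma.
\]
Equation \eqref{implicit} says that $\sum|y_i|^2/\delta_i=N$, that is, $\sum\delta_i^{-1}=2N$. By Cauchy--Schwarz, $\Sigma\ge N/s^2$. Also $\sum w_i=1+2N/\Sigma$. Hence
\begin{equation}\label{weights}
\delta_i\ge\frac1{2N},\qquad w_i\le\frac{s^2}{N\delta_i^2},\qquad1\le\sum_iw_i\le1+2s^2\le2.
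\end{equation}
Call $j$ \emph{inner} if $|y_j|\le\sqrt s$. By Chebyshev's inequality, at most $Ns$ indices are not inner. H\"older's inequality then gives
\begin{equation}\label{holder}
\sum_j\delta_j^{1-\alpha}\le2N,\qquad\sum_{j\text{ not inner}}\delta_j^{1-\alpha}\le2Ns^{2-\alpha}.
\end{equation}

Along the line $x+tz^{(j)}$ the point $y_i$ has velocity $h_i$, where $h_j=(1-\frac1N)z$ and $h_i=-z/N$ for $i\ne j$. Differentiate \eqref{implicit} twice at $t=0$, using $\nabla\Phi(y_i)=2y_i\delta_i^{-2}$ and $D^2\Phi(y_i)\le10\delta_i^{-3}$:
\[
R'=\sum_iw_iy_i\cdot h_i,\qquad R''=\frac1{2\Sigma}\sum_iD^2\Phi(y_i)[h_i-R'y_i]\le10\sum_i\frac{w_i}{\delta_i}\big(|h_i|^2+R'^2\big).
\]
Therefore
\begin{equation}\label{grad}
p_j:=\nabla_jR=w_jy_j-\frac1N\sum_iw_iy_i,\qquad|p_j|\le w_j+\frac2N,\qquad\sum_j|p_j|\le4.
\end{equation}
Let $\delta_*=\min\delta_i$. Then $\sum w_i/\delta_i\le2/\delta_*\le4N$ and $w_j\le2\delta_*/\delta_j$. It follows that $R''\le C|z|^2/\delta_j$.

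If $|z|\le\delta_j/40$, then on the segment from $x$ to $x+z^{(j)}$ we have $R\ge\frac12$ and $1-|y_j|^2/R^2\ge\delta_j/2$. So the bound on $R''$ persists along the segment, with a larger constant. For larger $z$ we use the Lipschitz bound in \eqref{compare}. Together with convexity, this gives
\begin{equation}\label{taylor}
0\le R_j(z)-1-p_j\cdot z\le C\min\big(|z|^2/\delta_j,|z|\big).
\end{equation}

\textit{Step 2.~The jumps.} For $|z|\le\frac14$ we have $\frac12\le R_j\le\frac32$, so \eqref{taylor} gives
\begin{equation}\label{taylorF}
|F(R_j(z))-F(1)-p_j\cdot z|\le C\min\big(|z|^2/\delta_j,|z|\big).
\end{equation}
For $|z|>\frac14$ we use $|y_j+(1-\frac1N)z|\le R_j(z)\le1+2|z|$. Integrating, we obtain
\begin{equation}\label{crude}
|J_jF(R)|\le C\delta_j^{1-\alpha}.
\end{equation}
By \eqref{holder}, this proves the estimate of the jump term when $s\ge s_0$, for any fixed $s_0>0$.

Now let $s$ be small and let $j$ be inner. Then $\rho(x)\ge1-s^2$ is attained at an index other than $j$, and $N^{-1/2}\le2s$. Therefore
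\[
|\rho(x+z^{(j)})-\max(1,|z|)|\le\sqrt s+\frac{|z|}N,\qquad\sigma(x+z^{(j)})\le s+\frac{|z|}{\sqrt N}.
\]
By \eqref{compare}, $R_j(z)=\max(1,|z|)\,(1+O(\sqrt s))$. We use this for $|z|>s^{1/4}$, and \eqref{taylorF} for $|z|\le s^{1/4}$. Both errors are $O(s^\epsilon)$. By \eqref{tail},
\[
J_jF(R)=\int_{|z|>1}\big(F(|z|)-F(1)\big)\Pi(dz)+O(s^\epsilon)=\frac a{\alpha-\theta}+O(s^\epsilon).
\]
We sum over inner $j$ and bound the other terms by \eqref{crude} and \eqref{holder}.

\textit{Step 3.~The drift.} By \eqref{grad}, $BF(R)=BR$ is the sum over unordered pairs of
\[
T_{ij}:=(w_iy_i-w_jy_j)\cdot K(y_i-y_j).
\]
Label each pair so that $|y_i|\ge|y_j|$, and put $r=|y_i-y_j|$. Since $\delta_j-\delta_i\le2r$, we have
\[
0\le w_i-w_j=w_i(1-\delta_i^2/\delta_j^2)\le4w_ir/\delta_j.
\]
So $|w_iy_i-w_jy_j|\le5w_i\min(r/\delta_j,1)$, and
\begin{equation}\label{pair}
|T_{ij}|\le5w_i\delta_j^{1-\alpha}.
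\end{equation}
Hence $|BR|\le CN$, which suffices when $s\ge s_0$.

Let $s$ be small, and call $i$ \emph{extreme} if $\delta_i\le\sqrt s$. No extreme index is inner. By \eqref{weights}, the non-extreme indices have total weight at most $s$. By \eqref{pair} and \eqref{holder}, the pairs in which $i$ is not extreme or $j$ is not inner contribute $O(Ns^{2-\alpha})$.

If $i$ is extreme and $j$ is inner, then $|y_i|=1+O(\sqrt s)$, $|y_j|\le\sqrt s$ and $w_j\le Csw_i$. So $T_{ij}=w_i(1+O(\sqrt s))$. The extreme indices have total weight $1+O(s)$, and there are $N(1+O(s))$ inner ones. These pairs contribute $N(1+O(\sqrt s))$.
\end{proof}

The error in Proposition \ref{main} is not small when $s$ is of order one. We compensate for it with a function that decreases in such configurations.

\begin{proposition}\label{corr}
Put $U_\theta:=\sigma^\theta$ for $0<\theta<\alpha$, and $U_0:=\frac{\sigma^2}{\sigma^2+\eta^2R^2}$. If $\eta=\eta(d,\alpha,\lambda)\in(0,1)$ is small enough, then off $\CC_N$,
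\[
LU_\theta\le NR^{\theta-\alpha}(-cs^2+o_N),\qquad 0\le\theta<\alpha,
\]
where $c>0$, and $o_N\to0$ as $N\to\infty$ and does not depend on $x$.
\end{proposition}

\begin{proof}
Again let $R(x)=1$.

\textit{Step 1.} We have $B\sigma^2=\frac1N\sum_{i,j}|y_i-y_j|^{2-\alpha}$ and $\sum_{i,j}|y_i-y_j|^2=2N^2s^2$. The pairs with no inner index contribute at most $2N^2s^3$ to the last sum. For all other pairs, $|y_i-y_j|\le1+\sqrt s$. Therefore
\begin{equation}\label{Bsigma}
B\log\sigma\ge N(1-s)(1+\sqrt s)^{-\alpha}\ge N\max(c,1-3\sqrt s).
\end{equation}
We also record that
\begin{equation}\label{sigmaj}
\sigma_j^2(z):=\sigma^2(x+z^{(j)})=s^2+\frac2Ny_j\cdot z+\frac{N-1}{N^2}|z|^2.
\end{equation}

\textit{Step 2.} Let $\theta>0$. By \eqref{sigmaj}, the concavity of $v\mapsto v^{\theta/2}$, and $s^2\ge\frac1{2N}$,
\[
J_j\sigma^\theta\le\int\big((s^2+|z|^2/N)^{\theta/2}-s^\theta\big)\Pi(dz)=CN^{-\alpha/2}s^{\theta-\alpha}\le CN^{-\theta/2}.
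\]
By \eqref{Bsigma}, $B\sigma^\theta\ge cNs^\theta\ge cNs^2$. This proves the assertion for $\theta>0$.

\textit{Step 3.} Let $\theta=0$. Put $f(v,r)=\frac v{v+\eta^2r^2}$ and $u=U_0(x)=f(s^2,1)$. The function $f$ decreases in $r$, and $R_j(z)\ge1+p_j\cdot z$. So, when $|z|\le8$ and $|p_j\cdot z|\le\frac12$,
\[
U_0(x+z^{(j)})\le f\big(\sigma_j^2(z),1+p_j\cdot z\big),
\]
with equality at $z=0$. By \eqref{sigmaj}, the second derivatives in $z$ of the right side are at most $C_\eta(|p_j|^2+N^{-1})$.

By \eqref{grad}, at most $64$ indices have $|p_j|>\frac1{16}$. For each of them $J_jU_0\le C_\eta$, by the last bound for $|z|\le\frac14$ and by $0\le U_0\le1$. For the remaining indices, the jumps with $|z|\le8$ contribute at most $C_\eta$ in total.

For $|z|>8$ we have $R_j(z)\ge|z|/4$ and $\sigma_j^2(z)\le s^2+2|z|^2/N$. Since $0\le\partial_vf\le(\eta r)^{-2}$,
\[
U_0(x+z^{(j)})\le f(s^2,|z|/4)+\frac{32}{\eta^2N}.
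\]
Now $f(s^2,r)=\frac u{u+(1-u)r^2}$. This is at most $u$ for $r\ge1$, and at most $u/4$ for $r\ge2(1-u)^{-1/2}$. By \eqref{tail},
\begin{equation}\label{JU}
JU_0\le C_\eta-c_0Nu(1-u)^{\alpha/2},\qquad c_0:=\tfrac34\,8^{-\alpha}a.
\end{equation}

For the drift, Proposition \ref{main} and \eqref{Bsigma} give
\[
-\lambda BU_0=2\lambda u(1-u)(B\log R-B\log\sigma)\le C_1Nu(1-u)s^\epsilon,
\]
where $C_1$ does not depend on $\eta$. Since $1-u\le\min(1,\eta^2/s^2)$, we have
\[
(1-u)^{1-\alpha/2}s^\epsilon\le(1-u)^{\epsilon/2}s^\epsilon\le\eta^\epsilon.
\]
Fix $\eta$ so that $C_1\eta^\epsilon\le c_0/2$. Then the drift term is absorbed by half of the negative term in \eqref{JU}. It remains to note that $u\ge s^2/2$ and $1-u\ge\eta^2/2$.
\end{proof}

\begin{proposition}\label{lyap}
Let $0\le\theta<\alpha$ and $\Lambda:=\frac a{\alpha-\theta}-\lambda$. There are $M$ and $N_0$ such that for $N\ge N_0$, off $\CC_N$,
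\begin{align*}
L\big(F_\theta(R)-MU_\theta\big)&\ge\tfrac\Lambda2NR^{\theta-\alpha}\quad\text{ if }\Lambda>0,\\
L\big(F_\theta(R)+MU_\theta\big)&\le\tfrac\Lambda2NR^{\theta-\alpha}\quad\text{ if }\Lambda<0.
\end{align*}
\end{proposition}

\begin{proof}
By Proposition \ref{main} and Young's inequality,
\[
|LF_\theta(R)-\Lambda NR^{\theta-\alpha}|\le NR^{\theta-\alpha}\big(\tfrac14|\Lambda|+C's^2\big).
\]
In Proposition \ref{corr} take $M=C'/c$, and then take $N_0$ so that $Mo_N\le\frac14|\Lambda|$ for $N\ge N_0$.
\end{proof}

We can now prove the theorem.

(i) Take $\theta=0$, so that $\Lambda=\lambda_c-\lambda>0$. For every number of particles $m\ge k_0:=N_0$, the function $\log R-MU_0$ satisfies hypothesis (a) of Lemma \ref{cluster}. The lemma gives the assertion.

(ii) Take $\theta=\alpha p$, so that $\Lambda<0$. The function $V=F_\theta(R)+M\sigma^\theta$ is comparable to $\rho^\theta$, and $LV\le-cN\rho^{\theta-\alpha}$ off $\CC_N$. Let $0<\rho(x)<r$, and let $T_n$ be the exit time from $\{1/n<\rho<r\}\cap B(0,n)$. Lemma \ref{dynkin} gives
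\[
\E V(X_{t\wedge T_n})+cNr^{\theta-\alpha}\,\E(t\wedge T_n)\le C\rho(x)^\theta.
\]
On $\{\tau_N>t\}$, for large $n$, either $T_n\ge t$ or $\rho(X_{t\wedge T_n})\ge r$. Hence
\[
\PP(\tau_N>t)\le C\rho(x)^\theta\Big(r^{-\theta}+\frac{r^{\alpha-\theta}}{Nt}\Big).
\]
Take $r=(Nt)^{1/\alpha}$. If this $r$ does not exceed $\rho(x)$, the assertion is trivial. \hfill\qed

\section{Proof of Theorem \ref{thm2}}

Constants may now depend on $N$. Fix a smooth convex $\psi$ with $\psi=0$ on $(-\infty,1]$ and $\psi'=1$ on $[2,\infty)$. In each part, $V$ will be one of the functions of Proposition \ref{lyap}, with $\theta>0$. We put
\[
f:=\psi(V),\qquad f_\varepsilon(x):=\varepsilon^\theta f(x/\varepsilon).
\]
These functions are smooth, symmetric and vanish near $\CC_N$. So they are admissible in $\R^{dN}$. Also $0\le f_\varepsilon\le CR^\theta$.

(i) Take $\theta=\alpha-\beta$ and $V=F_\theta(R)-M\sigma^\theta$. Then $LV\ge cR^{-\beta}$ off $\CC_N$. We claim that
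\begin{equation}\label{claim1}
Lf\ge c(1+R)^{-\beta}\quad\text{ on }\R^{dN}.
\end{equation}
Put $D(v,v')=\psi(v')-\psi(v)-\psi'(v)(v'-v)\ge0$. Then
\[
Lf(x)=\psi'(V)LV+\sum_j\int D\big(V(x),V(x+z^{(j)})\big)\Pi(dz),
\]
where the first term is nonnegative, and is read as $0$ on $\CC_N$. If $\psi'(V(x))\ge\frac12$, this term gives \eqref{claim1}.

Otherwise $V(x)<2$, and $D(V(x),v')\ge v'/2-3$ for $v'\ge2$. We have
\[
R(x+z^{(j)})\ge|z|/2-R(x),\qquad\sigma(x+z^{(j)})\le R(x)+|z|/\sqrt N.
\]
Recall that $M$ does not depend on $N$. So, after increasing $N_0$, we get $V(x+z^{(j)})\ge c|z|^\theta$ for $|z|\ge C(1+R(x))$, with $C$ large. Integrating over these $z$ gives \eqref{claim1}.

By scaling, $Lf_\varepsilon\ge c(\varepsilon+R)^{-\beta}$. Apply Lemma \ref{dynkin} in large balls and use \eqref{mom}. We get
\[
\E\int_0^t(\varepsilon+R(X_r))^{-\beta}dr\le C,
\]
with $C$ independent of $\varepsilon$. Let $\varepsilon\downarrow0$.

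(ii) Since $\lambda>\lambda_c$, Theorem \ref{thm1}(ii) gives $\tau_N<\infty$ for large $N$. Restarting at $\tau_N$, we may assume that $X_0$ lies in a bounded subset of $\CC_N$. Choose
\[
\alpha-\beta<\theta<\alpha-a/\lambda,
\]
and let $V=F_\theta(R)+M\sigma^\theta$. Then $V$ is comparable to $R^\theta$, and $LV\le0$ off $\CC_N$.

The function $f-V$ is bounded, and is constant on $\{R\ge r_0\}$ for some $r_0$. If $R(x)\ge2r_0$, a jump into $\{R<r_0\}$ requires $|z|\ge R(x)/4$. So there $Lf\le LV+CR^{-\alpha}\le CR^{-\alpha}$. On $\{R\le2r_0\}$, $Lf$ is bounded, being continuous and translation invariant. By scaling,
\[
Lf_\varepsilon\le C\varepsilon^\theta(\varepsilon+R)^{-\alpha}\le C\varepsilon^{\theta+\beta-\alpha}R^{-\beta}.
\]

Fix $m$, and let $T=\inf\{t\mid\int_0^tR(X_r)^{-\beta}dr>m\}$. Lemma \ref{dynkin} and Fatou's lemma give
\[
\E f_\varepsilon(X_{t\wedge T})\le Cm\,\varepsilon^{\theta+\beta-\alpha}.
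\]
As $\varepsilon\downarrow0$, the right side tends to $0$ and $f_\varepsilon\to V$. So $R(X_{t\wedge T})=0$ a.s.\ for every $t$. By right continuity, $R(X)=0$ on $[0,T)$. Since $0^{-\beta}=\infty$, this forces $T=0$. As $m$ is arbitrary, (ii) follows. \hfill\qed

\section{Proof of Theorem \ref{thm3}}

For (i) and (ii) we verify hypothesis (b) of Lemma \ref{cluster} for an arbitrary number $N\ge2$ of particles. Put $n=N-1$ and
\[
v_i:=\frac Nny_i=x_i-\frac1n\sum_{j\ne i}x_j,\qquad W:=\log\max_i|v_i|=\log\rho+\text{const}.
\]
A jump $z$ of $x_j$ adds $z$ to $v_j$, and adds $-z/n$ to every other $v_i$.

Fix $x\notin\CC_2$ at which $W$ is differentiable. After relabelling and scaling, the maximum is attained at $v_1=e$, with $|e|=1$. For $j\ge2$ put
\[
q_j:=\frac{nv_j+e}N,\qquad t_j:=e\cdot q_j.
\]
Then $x_1-x_j=e-q_j$, $\sum_{j\ge2}q_j=0$, $|q_j|\le1$ and $|t_j|<1$.

\textit{Step 1.~The drift.} Put $h(t):=(1-t)^{1-\alpha}-1-(\alpha-1)t\ge0$. We have $e\cdot K(e-q_j)\le(1-t_j)^{1-\alpha}$ and $\sum t_j=0$. Hence
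\begin{equation}\label{BW}
BW=\frac Nn\sum_{j\ge2}e\cdot K(e-q_j)\le\frac Nn\sum_{j\ge2}\big(1+h(t_j)\big).
\end{equation}

\textit{Step 2.~The jumps.} Put
\[
g(t):=\sum_{m\ge0}g_mt^{2m},\qquad g_m:=\Big(\frac{(\alpha/2)_m}{m!}\Big)^2,
\]
where $(\cdot)_m$ is the rising factorial. We claim that, for each $j\ge2$,
\begin{equation}\label{JW}
J_jW\ge\nu_2\,g(t_j),\qquad J_1W\ge\nu_2\,g(t_j).
\end{equation}
For $N=2$ we have $t_2=0$, and the argument below reduces to \eqref{logid} in the plane. So let $n\ge2$.

Project orthogonally onto a plane containing $e$, identified with $\mathbb C$ so that $e=1$. The projection does not increase norms, and it maps $\Pi$ to the planar L\'evy measure $\Pi_2$. Let $v$ and $q$ be the projections of $v_j$ and $q_j$. Then
\begin{align*}
J_jW&\ge\int\log\max\big(|1-z/n|,|v+z|\big)\Pi_2(dz),\\
J_1W&\ge\int\log\max\big(|1+z|,|v-z/n|\big)\Pi_2(dz).
\end{align*}
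Jensen's formula states that $\log\max(|b|,|b'|)=\avg_{|\zeta|=1}\log|b-\zeta b'|$. Together with \eqref{tail}, it gives
\[
\int\big(\log|b+b'z|-\log|b|\big)\Pi_2(dz)=\nu_2|b'/b|^\alpha.
\]
We insert the first formula in the two integrals above and apply the second. The interchange is justified by Tonelli's theorem, after averaging over the circles $|z|=r$. Since $|\zeta+1/n|=|1+\zeta/n|$ for $|\zeta|=1$, both integrals equal
\[
\nu_2\avg_{|\zeta|=1}|H(\zeta)|^\alpha,\qquad H(\zeta):=\frac{1+\zeta/n}{1-\bar v\zeta}.
\]
If $|v|=1$, this is infinite and \eqref{JW} holds.

Let $|v|<1$. The map $\omega(\zeta)=\frac{n\zeta}{N-\zeta}$ sends the unit disc into itself and fixes $0$, and
\[
H(\omega(\zeta))=\frac1{1-\bar q\zeta}.
\]
By Littlewood's subordination theorem \cite[Theorem 1.7]{D}, composing a holomorphic function with such a map does not increase its integral means. With Parseval's identity, this yields
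\[
\avg|H|^\alpha\ge\avg|1-\bar q\zeta|^{-\alpha}=g(|q|)\ge g(t_j).
\]
This proves \eqref{JW}. Averaging its second inequality over $j$, we obtain
\begin{equation}\label{JWsum}
JW\ge\frac Nn\,\nu_2\sum_{j\ge2}g(t_j).
\end{equation}

\textit{Step 3.~Proof of (i).} We have $h(t)=\sum_{m\ge2}b_mt^m$ with $b_m=(\alpha-1)_m/m!>0$. So
\[
h(t)\le\sum_{m\ge1}(b_{2m}+b_{2m+1})t^{2m}.
\]
By the duplication formula for rising factorials,
\[
r_m:=\frac{b_{2m}+b_{2m+1}}{g_m}=(4m+\alpha)\frac{(\frac{\alpha-1}2)_m\,m!}{(\frac32)_m(\frac\alpha2)_m}.
\]
Thus $r_1=\gamma$, and
\[
\frac{r_{m+1}}{r_m}=\frac{(4m+4+\alpha)(2m+\alpha-1)(2m+2)}{(4m+\alpha)(2m+3)(2m+\alpha)}.
\]
The denominator exceeds the numerator by $(2-\alpha)(4-\alpha)>0$. So $r_m\le\gamma$ for all $m\ge1$, and
\begin{equation}\label{hg}
h(t)\le\gamma\,(g(t)-1),\qquad|t|<1.
\end{equation}
By \eqref{BW}, \eqref{JWsum} and \eqref{hg}, $LW\ge0$ whenever $\lambda\max(1,\gamma)\le\nu_2$. Lemma \ref{cluster} gives (i).

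\textit{Step 4.~Proof of (ii).} For $d=2$ this follows from (i), since $\lambda_c=\nu_2$, and $\gamma\le1$ exactly when $2\alpha^2+3\alpha-8\le0$.

Let $d\ge3$ and $\alpha\le\frac32$. By \eqref{logid}, $J_1W\ge\lambda_c$. In view of \eqref{BW} and $N/n\le2$, it suffices to prove that
\begin{equation}\label{goal}
J_jW\ge\lambda_c\big(1+2h(t_j)\big),\qquad j\ge2.
\end{equation}
For $N=2$ this is \eqref{logid}, so let $n\ge2$. Put $A=|e-z/n|$ and $A'=|v_j+z|$. After the jump $z$ of $x_j$, the value of $W$ is at least $\log A+\log^+(A'/A)$, which we use for $|z|<1$. It is also at least $\log A'$, which we use for $|z|>1$. By \eqref{subh},
\[
J_jW\ge\lambda_c+\int_{|z|<1}\log^+(A'/A)\,\Pi(dz).
\]
A direct computation gives
\[
A'^2-A^2=(1-n^{-2})(|z|^2-1)+\frac Nn\Big(2z\cdot q_j+\frac Nn|q_j|^2-\frac2nt_j\Big).
\]
Consider the set where $1-|q_j|/8<|z|<1$ and $z\cdot q_j\ge\frac34|q_j|$. On it, $A'^2-A^2\ge|q_j|/4$ and $A\le\frac32$. Its $\Pi$-measure is at least $c|q_j|$. Hence
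\begin{equation}\label{quad}
J_jW\ge\lambda_c+c_dt_j^2,
\end{equation}
with $c_d>0$ depending only on $d$.

As $\alpha\downarrow1$, we have $\gamma\to0$, while $\lambda_c$ and $\nu_2$ have finite positive limits. If $h(t_j)\ge\sqrt\gamma$, then \eqref{JW} and \eqref{hg} give $J_jW\ge\nu_2h(t_j)/\gamma$. This implies \eqref{goal} when $\gamma$ is small.

If $h(t_j)<\sqrt\gamma$, then $h(t_j)\le4\sqrt\gamma\,t_j^2$. This is clear for $|t_j|\ge\frac12$, and follows from \eqref{hg} and $g_m\le1$ for $|t_j|<\frac12$. So \eqref{quad} implies \eqref{goal} when $\gamma$ is small. This proves (ii).

\textit{Step 5.~Proof of (iii).} By scaling and the strong Markov property before $\tau_2$, it suffices to find $p_0>0$ with the following property: $\PP(\tau_2\le2)\ge p_0$ whenever the minimal distance between the initial positions is $1$. Let $|x_1-x_2|=1$.

By \eqref{power}, we can fix $\theta\in(0,1)$ with $c_\theta<\lambda\theta$. Let $r$ denote the distance between particles $1$ and $2$. When all other distances are at least $\frac12$,
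\[
Lr^\theta=2(c_\theta-\lambda\theta)r^{\theta-\alpha}+O(r^\theta).
\]
So $Lr^\theta\le-1$ for $r<r_1$, with some $r_1\in(0,\frac1{100})$. Let $r_0<r_1$ be small.

Let $T$ be the first time when some particle has moved by $\frac1{10}$. The drift is bounded until $T$, so $\E(T\wedge1)\ge c$. Let $E$ be the set of configurations in which $r<r_0$ and no particle except the second has moved by $\frac1{10}$. Before $T$ we have $J\mathbf 1_E\ge cr_0^d$. Lemma \ref{dynkin} then gives $\PP(X_{T\wedge1}\in E)\ge cr_0^d$.

Restart from a point of $E$. Let $T'$ be the first time when $r=0$, or $r\ge r_1$, or one of the points $\frac12(X^1+X^2),X^3,\dots,X^N$ has moved by $\frac1{10}$. Until $T'$ all distances other than $r$ exceed $\frac12$. By Lemmas \ref{dynkin} and \ref{exist},
\[
\E\big[r(X_{T'})^\theta+T'\big]\le r_0^\theta.
\]
The $N-1$ listed points have bounded drift until $T'$, because the forces between particles $1$ and $2$ cancel. Apply Lemma \ref{dynkin} to a bump function of these points. It shows that one of them has moved by $\frac1{10}$ at time $T'$ with probability at most $C\,\E T'$.

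So $T'\le1$ and $r(X_{T'})=0$ with probability at least $1-Cr_0^\theta$. For small $r_0$ this is at least $\frac12$. All constants are independent of the initial configuration, which gives $p_0$. \hfill\qed

\section{Proofs of Corollaries \ref{cor1} and \ref{cor2}}

\textit{Corollary \ref{cor1}.} Suppose that a weak solution exists. By Theorem \ref{thm2}(i) with small $\beta$, the set $\{t\mid\rho(X_t)=0\}$ is a.s.\ Lebesgue null. When $\rho(x)>0$, some pair is at a positive distance not exceeding $2\rho(x)$, so
\[
\rho(x)^{1-\alpha}\le2\sum_{i<j}|K(x_i-x_j)|.
\]
Hence $\int_0^t\rho(X_r)^{1-\alpha}dr<\infty$ for all $t$, a.s. This contradicts Theorem \ref{thm2}(ii) with $\beta=\alpha-1$. \hfill\qed

\medskip

\textit{Corollary \ref{cor2}.} The drift is locally Lipschitz off $\CC_2$. So \eqref{sde} has a pathwise unique strong solution up to its exit from the compact subsets of the complement of $\CC_2$. Its lifetime has the law of $\tau_2$. For $\lambda\le\lambda_c$, the lifetime is infinite by Theorem \ref{thm3}(ii). For $\lambda>\lambda_c$ and large $N$, it is finite by Theorem \ref{thm1}(ii). For $d=2$ we have $\lambda_c=\nu_\star$, and Theorem \ref{thm3}(iii) covers every $N$. \hfill\qed

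\begin{thebibliography}{BJLP}

\bibitem[BJLP]{BJLP} K.~Bogdan, T.~Jakubowski, J.~Lenczewska and K.~Pietruska-Pa{\l}uba, Optimal Hardy inequality for the fractional Laplacian on $L^p$, \emph{J. Funct. Anal.} 282 (2022), 109395.

\bibitem[BG]{BG} J.~Burczak and R.~Granero-Belinch\'on, Critical Keller--Segel meets Burgers on $\mathbb S^1$: large-time smooth solutions, arXiv:1504.00955.

\bibitem[CP]{CP} P.~Cattiaux and L.~P\'ed\`eches, The 2-D stochastic Keller--Segel particle model: existence and uniqueness, arXiv:1601.08026.

\bibitem[D]{D} P.~L.~Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem[EK]{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem[FY]{FY} C.~Foucart and L.~Yuan, Extremal shot noise processes and random cutout sets, arXiv:2302.03082.

\bibitem[FJ]{FJ} N.~Fournier and B.~Jourdain, Stochastic particle approximation of the Keller--Segel equation and two-dimensional generalization of Bessel processes, \emph{Ann. Appl. Probab.} 27 (2017), 2807--2861.

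\bibitem[FT]{FT} N.~Fournier and Y.~Tardy, Collisions of the supercritical Keller--Segel particle system, arXiv:2110.08490.

\bibitem[K1]{K1} D.~Kinzebulatov, Intrinsic Hardy inequality for fractional Kolmogorov operator, arXiv:2603.23621.

\bibitem[K2]{K2} D.~Kinzebulatov, On particle systems and critical strengths of general singular interactions, arXiv:2402.17009.

\bibitem[KSS]{KSS} D.~Kinzebulatov, Yu.~A.~Sem\"enov and K.~Szczypkowski, Heat kernel of fractional Laplacian with Hardy drift via desingularizing weights, \emph{J. London Math. Soc.} 104 (2021), 1861--1900.

\bibitem[KY]{KY} D.~Kinzebulatov and C.~Yue, Non-local SDEs, critical drifts and local blow-ups, arXiv:2606.02786.

\bibitem[LS]{LS} L.~Lafleche and S.~Salem, Fractional Keller--Segel equation: global well-posedness and finite time blow-up, arXiv:1809.06155.

\bibitem[M]{M} B.~B.~Mandelbrot, Renewal sets and random cutouts, \emph{Z. Wahrsch. Verw. Gebiete} 22 (1972), 145--157.

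\bibitem[Sa]{Sa} S.~Salem, Propagation of chaos for some 2 dimensional fractional Keller Segel equations in diffusion dominated and fair competition cases, arXiv:1712.06677.

\bibitem[Sh]{Sh} L.~A.~Shepp, Covering the line with random intervals, \emph{Z. Wahrsch. Verw. Gebiete} 23 (1972), 163--170.

\bibitem[T]{T} Y.~Tardy, Existence, uniqueness, Feller property and Dirichlet form of the Keller--Segel particle system up to blow up, arXiv:2611.08207.

\end{thebibliography}

\end{document}
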